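\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hG}{{\widehat G}}
\newcommand{\hB}{{\widehat B}}
\newcommand{\hT}{{\widehat T}}
\newcommand{\hU}{{\widehat U}}
\newcommand{\hu}{{\widehat u}}
\newcommand{\hlambda}{{\widehat\lambda}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\uclu}{\overline{\mathcal{A}}}
\newcommand{\val}{\mathcal{V}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
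\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\title{Cluster structures on branching algebras:\\ a short proof through the invariant volume form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The branching algebra $\Br(G,\hG)$ of a pair of complex reductive groups $\hG\subseteq G$ records how the irreducible representations of $G$ decompose under $\hG$. For $G$ simply connected, Francone proved that it is a graded upper cluster algebra with non-invertible frozen variables in two cases: Levi subgroups of simple groups, and diagonal embeddings of semisimple groups. We give a short proof of this theorem, with the same seeds and the same grading, which treats both cases at once.

By comparing the Jacobian of the initial cluster with the invariant volume form of $G$, we reduce the theorem to the regularity of one rational function on $G$. In both cases this function is a matrix coefficient. Apart from the structure theory of semisimple groups, we use only the upper bound theorem and one determinantal identity of Fomin and Zelevinsky.
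\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of \cite{Fra23}.

\subsubsection*{The branching problem}

Let $G$ be a semisimple, simply connected complex algebraic group and $\hG$ a connected reductive subgroup. Choose maximal tori $\hT\subseteq T$ and Borel subgroups $\hB\subseteq B$ containing them. Let $B^-$ be opposite to $B$, and let $\hU,U,U^-$ be the unipotent radicals of $\hB,B,B^-$. The \textit{branching algebra} is
\[
\Br(G,\hG)=\CC[G]^{U^-\times\hU},
\]
where $U^-$ acts on the left and $\hU$ on the right. It is graded by the character group $X(T)\times X(\hT)$: a function $f$ has degree $(\lambda,\hlambda)$ if $f(hg\widehat h)=\lambda(h)\hlambda(\widehat h)f(g)$ for $h\in T$ and $\widehat h\in\hT$. For dominant weights, the dimension of this component is the multiplicity of the irreducible $\hG$-module $V(\hlambda)$ in the irreducible $G$-module $V(\lambda)$.

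Berenstein and Zelevinsky \cite{BZ01} found polyhedral formulas for these multiplicities for Levi subgroups and for tensor products. Cluster algebras are another source of such formulas. This was shown for maximal tori and tensor products by Magee \cite{Mag20} in type $A$, using \cite{GHKK18}, and by Fei \cite{Fei21} in simply laced types. Their approach requires identifying the branching algebra with an upper cluster algebra. Francone made this identification in all types.

\begin{theo}[{\cite[Theorems 1.0.2 and 1.0.8]{Fra23}}]\label{thm:main}
Assume one of the following.
\begin{enumerate}
\item The group $G$ is simple and simply connected, and $\hG$ is a Levi subgroup.
\item The group $\hG$ is the diagonal of $G=H\times H$, with $H$ semisimple and simply connected.
\end{enumerate}
Then $\Br(G,\hG)$ is a graded upper cluster algebra of geometric type in which no frozen variable is inverted. More precisely, let $w$ be the Weyl group element given in Section \ref{sec:levi} or \ref{sec:tensor}, let $t$ be the seed of any reduced expression of $w$, and let $\wt t$ be its minimal monomial lifting. Then
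\[
\Br(G,\hG)=\uclu(\wt t\,)
\]
as $X(T)\times X(\hT)$-graded algebras, for the degree configuration \eqref{eq:degrees} on $\wt t$.
\end{theo}

\subsubsection*{The volume form}

The seed $t$ gives a cluster structure to the unipotent group $Y=U\cap wU^-w^{-1}$. Its variables $x_1,\dots,x_l$ can be viewed as rational functions on $G$. Their poles lie on the zero divisors $E_\alpha$ of the principal minors $X_\alpha$. The cluster of $\wt t$ consists of the $X_\alpha$, which are frozen, and of the numerators $\wt x_k$ of the $x_k$.

Once the $X_\alpha$ are inverted, the theorem follows formally from the cluster structure on $Y$. The difficulty is to show that a regular function never has $X_\alpha$ in the denominator of its Laurent expansion. For this, the other cluster variables must remain algebraically independent on $E_\alpha$. It suffices that the wedge $\Omega$ of the differentials of all the variables of $\wt t$ be non-zero at one point of $E_\alpha$. We obtain this from the identity
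\[
F\cdot\Omega=\wt x_1\cdots\wt x_l\cdot\eta,
\qquad\text{where}\quad
F=\prod_\alpha X_\alpha\prod_{k\ \mathrm{frozen}}x_k
\]
and $\eta$ is the invariant volume form of $G$ contracted along the orbits of $U^-\times\hU$. The right-hand side is non-zero at a general point of $E_\alpha$, because the action is locally free there. So we only have to check that $F$ has no poles. In the Levi case and in the tensor product case we find, respectively,
\[
F(g)=\prod_\alpha X_\alpha(g\,\ov w)
\qquad\text{and}\qquad
F(g_1,g_2)=\prod_\alpha X_\alpha(g_1g_2^{-1}\,\ov{w}_0),
\]
where the second formula uses the principal minors and the longest Weyl group element of $H$.

\subsubsection*{Some further remarks}

\begin{enumerate}
\item \textbf{Comparison with the original proof.} The seed $\wt t$, and the idea of comparing valuations along the $E_\alpha$, are due to Francone. In \cite[Sections 5.4, 5.5 and 8]{Fra23} the comparison is made in explicit charts, for four kinds of divisors. One computes the pole order and the leading term of every cluster variable, determines the relations among the leading terms, and excludes cancellations by a weight argument. The identity above replaces all these steps, and no pole order is computed. We also do without the general theory of monomial liftings.

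\item \textbf{The cluster structure on $Y$.} In \cite{Fra23} it is quoted from \cite{GLS11} and \cite{GY21}, which rely on preprojective algebras and on quantum groups. Only the statement about the upper cluster algebra is needed, and we prove it directly in Section \ref{sec:Y}. The ideas of that section are known. Triangular recursions such as \eqref{eq:rec} underlie the work of Goodearl and Yakimov \cite{GY17}. Exchange relations are derived from determinantal identities in \cite{BFZ05}, and irreducibility is proved by induction in \cite[Section 3.4]{SW21}.

\item \textbf{Earlier uses of Jacobians.} The principle that frozen variables are detected by residues of the cluster volume form appears in \cite[Section 15]{ABCGPT} and \cite[Section 12]{GS15}. The closest work is Fei's \cite{Fei26}. It uses a Jacobian identity, deduced from the sum of the frozen weights, to identify the branching algebras of $\Sp_{2n}\subseteq\SL_{2n}$ and of some exceptional pairs with upper Laurent phenomenon algebras. Those pairs are neither Levi nor diagonal. Our contribution is to carry out a Jacobian argument on $G$ itself, uniformly for the pairs of Theorem \ref{thm:main}, where it comes down to the two formulas for $F$. A general criterion of Qin and Yakimov \cite[Theorem C]{QY25} also concerns non-invertible frozen variables. It assumes that the given ring is contained in the upper cluster algebra, which is the difficult inclusion here.
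\end{enumerate}

\subsubsection*{Outline of the paper}

Sections \ref{sec:cluster} and \ref{sec:groups} fix the notation, state the quoted results and treat the group $Y$. Section \ref{sec:lifting} defines the seed $\wt t$. Section \ref{sec:equality} contains the volume form argument and the proof of Theorem \ref{thm:main}. No result of \cite{Fra23} is used.

\section{Preliminaries on cluster algebras}\label{sec:cluster}

A \textit{seed} $t$ in a field containing $\CC$ consists of a finite set $I$, a subset $I_{uf}$ of \textit{mutable} vertices, algebraically independent elements $(x_j)_{j\in I}$, and a matrix $(b_{jk})\in\ZZ^{I\times I_{uf}}$ whose $I_{uf}\times I_{uf}$ part is skew-symmetrizable. The vertices of $I_f=I\setminus I_{uf}$ are \textit{frozen}. Mutation at $k\in I_{uf}$ gives a seed $t_k$. The matrix changes by the usual rule \cite{BFZ05}, which we will not need, and $x_k$ is replaced by the element $x_k'$ defined by the \textit{exchange relation}
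\[
x_kx_k'=\prod_{b_{jk}>0}x_j^{b_{jk}}+\prod_{b_{jk}<0}x_j^{-b_{jk}}.
\]
We also write $t_0=t$. Put
\[
\Li(t)=\CC[x_j: j\in I][x_k^{-1}:k\in I_{uf}].
\]
The \textit{upper cluster algebra} $\uclu(t)$ is the intersection of the rings $\Li(t')$ over all seeds $t'$ obtained from $t$ by iterated mutation. Thus frozen variables are not inverted.

The next result is the upper bound theorem. It was proved in \cite[Section 1]{BFZ05} with invertible frozen variables. The form we need is a special case of \cite[Theorem 3.11]{GSV18}.

\begin{theo}\label{thm:bound}
If $t$ has maximal rank, meaning that $(b_{jk})$ has rank $|I_{uf}|$, then
\[
\uclu(t)=\bigcap_{k\in I_{uf}\cup\{0\}}\Li(t_k).
\]
\end{theo}

A \textit{degree configuration} on $t$ is a family $(\sigma_j)_{j\in I}$ in an abelian group such that, when $x_j$ is given degree $\sigma_j$, the two monomials of each exchange relation of $t$ have the same degree. The resulting grading of $\Li(t)$ restricts to $\uclu(t)$, which is then called a \textit{graded upper cluster algebra}; see \cite{Gra15}.

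\section{Preliminaries on algebraic groups}\label{sec:groups}

\subsection{Principal minors}

Let $\Delta$ be the set of simple roots of $G$, with fundamental weights $\varpi_\alpha$, Cartan integers $a_{\alpha\beta}=\langle\beta,\alpha^\vee\rangle$ and Weyl group $W$. The Lie algebras of $G,U,U^-,\hU$ are $\fg,\fu,\fu^-,\widehat\fu$, and $\fg_\alpha$ denotes a root space. For $\alpha\in\Delta$, fix a root homomorphism $\varphi_\alpha:\SL_2\to G$ and put
\[
e_\alpha(p)=\varphi_\alpha\sm{1}{p}{0}{1},\qquad \ov s_\alpha=\varphi_\alpha\sm{0}{-1}{1}{0}.
\]

Let $v_\alpha$ be a highest weight vector of $V(\varpi_\alpha)$. The \textit{principal minor} $X_\alpha(g)$ is the coefficient of $v_\alpha$ in the weight decomposition of $gv_\alpha$. It is invariant under $U^-$ on the left and under $U$ on the right, and it has weight $\varpi_\alpha$ for $T$ on either side. The group $\varphi_\alpha(\SL_2)$ fixes $v_\beta$ for $\beta\ne\alpha$, and $v_\alpha$ generates its standard representation. Hence
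\begin{equation}\label{eq:sl2}
X_\beta\Bigl(g\,\varphi_\alpha\sm{a}{b}{c}{d}\Bigr)=
\begin{cases}
X_\beta(g)&\text{if }\beta\neq\alpha,\\
aX_\alpha(g)+cX_\alpha(g\ov s_\alpha)&\text{if }\beta=\alpha.
\end{cases}
\end{equation}

Multiplication identifies $U^-\times T\times U$ with an open subset $G_0$ of $G$. Its complement is the union of the distinct prime divisors $E_\alpha=\ov{B^-s_\alpha B}$, for $\alpha\in\Delta$. The zero set of $X_\alpha$ is $E_\alpha$ \cite[Proposition 2.4]{FZ99}. The order of vanishing is one, since $X_\alpha\circ\varphi_\alpha$ is a matrix entry. We write $\val_\alpha$ for the order along $E_\alpha$, and we set
\[
\Pi=\prod_{\alpha\in\Delta}X_\alpha.
\]
On $T$, the function $\Pi$ is the character $\rho=\sum_\alpha\varpi_\alpha$, and $2\rho$ is the sum of the positive roots.

We need one determinantal identity, the simplest case of \cite[Theorem 1.17]{FZ99}. For $\SL_2$ it reads $ad-bc=1$.

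\begin{theo}\label{thm:FZ}
For $\alpha\in\Delta$ and $g\in G$,
\[
X_\alpha(g)\,X_\alpha(\ov s_\alpha^{-1}g\ov s_\alpha)-X_\alpha(\ov s_\alpha^{-1}g)\,X_\alpha(g\ov s_\alpha)=\prod_{\beta\neq\alpha}X_\beta(g)^{-a_{\beta\alpha}}.
\]
\end{theo}

\subsection{Cluster structure on \texorpdfstring{$Y$}{Y}}\label{sec:Y}

Fix $w\in W$ and a reduced expression $w=s_{i_1}\cdots s_{i_l}$, with $i_k\in\Delta$. Put $w_k=s_{i_1}\cdots s_{i_k}$, $\ov w_k=\ov s_{i_1}\cdots\ov s_{i_k}$ and $\ov w=\ov w_l$. (In this subsection the index $0$ stands for the empty product.) Let
\[
Y=U\cap wU^-w^{-1}.
\]
This is the group denoted by $U(w^{-1})$ in \cite{Fra23}. For $k\in I=\{1,\dots,l\}$, let $k^-$ and $k^+$ be the previous and the next position of the letter $i_k$. If there is none, put $k^-=0$ or $k^+=l+1$.

The seed $t$ has vertex set $I$, with $I_{uf}=\{k:k^+\le l\}$. Its variables $x_k\in\CC[Y]$ and its matrix are
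\[
x_k(y)=X_{i_k}(y\ov w_k),\qquad
b_{jk}=\begin{cases}
1&\text{if }j=k^-,\\
-1&\text{if }j=k^+,\\
a_{i_ji_k}&\text{if }j<k<j^+<k^+,\\
-a_{i_ji_k}&\text{if }k<j<k^+<j^+,\\
0&\text{otherwise.}
\end{cases}
\]
A symmetrizer of the Cartan matrix skew-symmetrizes the mutable part. The rank is maximal, because the last non-zero entry of column $k$ is in row $k^+$, and these rows are distinct. With the convention $x_0=1$, the exchange relations are
\begin{equation}\label{eq:exchange}
\begin{gathered}
x_kx_k'=x_{k^+}M_k+x_{k^-}N_k,\\
\text{where}\quad
M_k=\prod_{j<k<j^+<k^+}x_j^{-a_{i_ji_k}},\qquad
N_k=\prod_{k<j<k^+<j^+}x_j^{-a_{i_ji_k}}.
\end{gathered}
\end{equation}

The roots of $Y$ are the $w_{k-1}(i_k)$. So $Y$ is an affine space, with coordinates $p_1,\dots,p_l$ defined by
\[
y=y_1\cdots y_l,\qquad y_k=\ov w_{k-1}\,e_{i_k}(p_k)\,\ov w_{k-1}^{-1}.
\]
Put $g_k=y_1\cdots y_k\ov w_k$. Then $g_0=e$ and $g_k=g_{k-1}\,\varphi_{i_k}\sm{p_k}{-1}{1}{0}$. We have $y\ov w_k\in g_kU$, because the root $w_k^{-1}w_{j-1}(i_j)$ is positive for $j>k$. Thus $x_k=X_{i_k}(g_k)$, and \eqref{eq:sl2} gives
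\begin{gather}
X_{i_j}(g_k)=x_j\quad\text{if }j\le k<j^+,\qquad X_\beta(g_k)=1\quad\text{if }\beta\notin\{i_1,\dots,i_k\},\label{eq:values}\\
x_k=p_k\,x_{k^-}+q_k,\qquad\text{where}\quad q_k=X_{i_k}(g_{k-1}\ov s_{i_k})\in\CC[p_1,\dots,p_{k-1}].\label{eq:rec}
\end{gather}
By induction, $p_k$ is the last coordinate which occurs in $x_k$. Hence the $x_k$ are algebraically independent, and $t$ is indeed a seed.

\begin{lemma}\label{lem:prime}
The $x_k$ are pairwise non-associate primes of $\CC[Y]$. For $k\in I_{uf}$ we have
\begin{equation}\label{eq:mutated}
x_k'=p_{k^+}M_k+r_k\qquad\text{with}\quad r_k\in\CC[p_1,\dots,p_{k^+-1}].
\end{equation}
\end{lemma}

\begin{proof}
Let $k\in I_{uf}$ and $\alpha=i_k$. We apply Theorem \ref{thm:FZ} to $g_k$ and to $g_{k^+-1}$. The letter $\alpha$ does not occur between $k$ and $k^+$. So, by \eqref{eq:sl2}, both elements give the same value $x_k$ to $X_\alpha(g)$, and the same value $c\in\CC[Y]$ to $X_\alpha(\ov s_\alpha^{-1}g)$. By \eqref{eq:sl2} and \eqref{eq:rec},
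\[
X_\alpha(g_k\ov s_\alpha)=-x_{k^-},\qquad X_\alpha(g_{k^+-1}\ov s_\alpha)=x_{k^+}-p_{k^+}x_k.
\]
The right-hand sides of the two identities are computed by \eqref{eq:values}. We obtain
\begin{equation}\label{eq:cong}
c\,x_{k^-}\equiv CM_k,\qquad -c\,x_{k^+}\equiv CN_k\pmod{x_k},
\end{equation}
where $C=\prod_{j<k<k^+<j^+}x_j^{-a_{i_ji_k}}$. Note that $C$, $M_k$ and $N_k$ are monomials in the $x_j$ with $j<k^+$ and $j\ne k$.

The $x_m$ are non-associate because they are algebraically independent. We prove that $x_m$ is irreducible by induction on $m$. It has degree one in $p_m$, with leading coefficient $x_{m^-}$. If it is reducible, then $k=m^-$ is non-zero and the prime $x_k$ divides $x_m=x_{k^+}$. By \eqref{eq:cong}, $x_k$ divides $CN_k$. This is impossible, since by induction $CN_k$ is a product of other primes.

Now \eqref{eq:cong} shows that $x_k$ divides $C(x_{k^+}M_k+x_{k^-}N_k)$. As it does not divide $C$, we get $x_k'\in\CC[Y]$. By \eqref{eq:rec}, the polynomial $x_k'-p_{k^+}M_k$ equals $(q_{k^+}M_k+x_{k^-}N_k)/x_k$, so it depends only on $p_1,\dots,p_{k^+-1}$.
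\end{proof}

For $h\in T$, the definition of $x_k$ gives $x_k(h^{-1}yh)=\sigma_k(h)x_k(y)$, where $\sigma_k=w_k\varpi_{i_k}-\varpi_{i_k}$.

\begin{prop}\label{prop:Y}
We have $\CC[Y]=\bigcap_{k\in I_{uf}\cup\{0\}}\Li(t_k)$, and $(\sigma_k)$ is a degree configuration on $t$.
\end{prop}

\begin{proof}
Each ring $\Li(t_k)$ contains all the $x_j$, and the inverses of the mutable $x_j$ with $j\ne k$. We show by induction on $m$ that it contains $p_m$. If $k$ is mutable and $m=k^+$, we use $p_m=(x_k'-r_k)/M_k$; the factors of $M_k$ are mutable and different from $x_k$. Otherwise we use $p_m=(x_m-q_m)/x_{m^-}$.

Conversely, let $f$ lie in the intersection, and write it as a reduced fraction in $\CC[Y]$. Since $f\in\Li(t)$, the only primes which can divide its denominator are the mutable $x_k$. The variables of $t_k$ lie in $\CC[Y]$, and $x_k$ divides none of them. For $x_k'$, this holds because $x_k$ does not involve $p_{k^+}$ and does not divide its coefficient $M_k$ in \eqref{eq:mutated}. Since $f\in\Li(t_k)$, the prime $x_k$ does not divide the denominator. So $f\in\CC[Y]$.

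Finally, the ideal $(x_k)$ is $T$-stable. It contains the sum of the two monomials in \eqref{eq:exchange}, but neither of them. Hence they have the same weight.
\end{proof}

\section{Monomial lifting for branching problems}\label{sec:lifting}

Write $\Br=\Br(G,\hG)$, and assume that $w$ satisfies the following condition.
\begin{enumerate}
\item[(A)] The product map $Y\times\hU\to U$ is an isomorphism of varieties.
\end{enumerate}
Then $G_0\simeq U^-\times T\times Y\times\hU$. We extend a function $f$ on $Y$ to $G_0$ by $f(u^-hy\hu)=f(y)$. Writing $X$ for the family $(X_\alpha)_{\alpha\in\Delta}$, we have $\CC[G_0]^{U^-\times\hU}=\CC[Y][X^{\pm1}]$. Since $G$ is smooth, it follows that
\begin{equation}\label{eq:Br}
\Br=\{f\in\CC[Y][X^{\pm1}]\ :\ \val_\alpha(f)\ge0\text{ for all }\alpha\in\Delta\}.
\end{equation}

\begin{definition}[\cite{Fra23}]
Let $\nu_{\alpha k}=-\val_\alpha(x_k)$. The \textit{minimal monomial lifting} of $t$ is the seed $\wt t$ with vertex set $I\sqcup\Delta$, the same mutable vertices as $t$, and
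\[
\wt x_\alpha=X_\alpha,\qquad
\wt x_j=x_j\prod_{\alpha}X_\alpha^{\nu_{\alpha j}},\qquad
\wt b_{jk}=b_{jk},\qquad
\wt b_{\alpha k}=-\sum_{j\in I}\nu_{\alpha j}b_{jk}
\]
for $\alpha\in\Delta$, $j\in I$ and $k\in I_{uf}$.
\end{definition}

For $j\in I$, the function $\wt x_j$ has order zero along every $E_\alpha$. In particular it belongs to $\Br$. Like $t$, the seed $\wt t$ has maximal rank.

The action $g\mapsto hg\widehat h$ of $T\times\hT$ conjugates the $Y$-component of $g\in G_0$ by $\widehat h$. So $x_j$ has degree $(0,\sigma_j|_\hT)$. With $\nu_j=\sum_\alpha\nu_{\alpha j}\varpi_\alpha$, we get
\begin{equation}\label{eq:degrees}
\deg\wt x_\alpha=(\varpi_\alpha,\ \varpi_\alpha|_\hT),\qquad
\deg\wt x_j=\bigl(\nu_j,\ (\nu_j+\sigma_j)|_\hT\bigr).
\end{equation}

\begin{lemma}\label{lem:local}
The degrees \eqref{eq:degrees} form a degree configuration on $\wt t$, and
\[
\CC[Y][X^{\pm1}]=\bigcap_{k\in I_{uf}\cup\{0\}}\Li(\wt t_k)[X^{-1}].
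\]
\end{lemma}

\begin{proof}
Let $k\in I_{uf}$. By the choice of $\wt b_{\alpha k}$, the ratio of the two exchange monomials at $k$ is the same for $\wt t$ as for $t$. This ratio has degree zero by Proposition \ref{prop:Y}, which proves the first claim. It also follows that $\wt x_k'/x_k'$ is a Laurent monomial in $X$. Hence $\Li(\wt t_k)[X^{-1}]=\Li(t_k)[X^{\pm1}]$, and this holds for $k=0$ too. The $X_\alpha$ are algebraically independent over $\CC(Y)$, so we can intersect these rings coefficient by coefficient and apply Proposition \ref{prop:Y}.
\end{proof}

\begin{remark}
By \eqref{eq:Br}, $\val_\alpha(f)$ is the exponent of the largest power of $X_\alpha$ dividing $f$ in $\Br$. So $\val_\alpha$ is the valuation used in \cite{Fra23}, and $\wt t$ is the seed denoted there by ${\upharpoonleft}t^D$. The precise statement in \cite{Fra23} relabels degrees by $(\lambda,\hlambda)\mapsto(\lambda,\hlambda-\lambda|_\hT)$. This turns \eqref{eq:degrees} into the lifted degree configuration of that paper.
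\end{remark}

\section{Study of equality}\label{sec:equality}

\subsection{The invariant volume form}

We keep assumption (A). Fix an order on $\Delta$ and put $dX=\bigwedge_\alpha dX_\alpha$ and $dp=dp_1\wedge\dots\wedge dp_l$. Consider the differential form
\[
\eta=\Pi\;dX\wedge dp
\]
on $G_0$. We will use a second condition.
\begin{enumerate}
\item[(B)] For each $\alpha\in\Delta$, there is $u\in U$ such that $\Ad(u)\fg_\alpha\not\subseteq\widehat\fu$.
\end{enumerate}

\begin{lemma}\label{lem:eta}
The form $\eta$ extends to a regular form on $G$. If \textup{(B)} holds, then each $E_\alpha$ contains a point $g$ such that $\eta_g\ne0$ in $\bigwedge T_g^*G$.
\end{lemma}

\begin{proof}
Equalities of forms in this proof hold up to non-zero constants. Let $\omega$, $du^-$, $dh$, $du$, $d\hu$ be non-zero bi-invariant forms of top degree on $G$, $U^-$, $T$, $U$, $\hU$. On $G_0$ we have $\omega=f\,du^-\wedge dh\wedge du$, where $f$ is invariant under $U^-\times U$. Right translation by $a\in T$ sends $(u^-,h,u)$ to $(u^-,ha,a^{-1}ua)$, so it multiplies $du^-\wedge dh\wedge du$ by $\rho(a)^{-2}$. Hence $f=\Pi^2$.

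Next, $dh=\Pi^{-1}dX$. Moreover $du=dp\wedge d\hu$, since both sides are nowhere vanishing top forms on the affine space $U$. Therefore
\[
\omega=du^-\wedge d\hu\wedge\eta\qquad\text{on }G_0.
\]

Through the action of $U^-\times\hU$, a basis of $\fu^-\oplus\widehat\fu$ defines vector fields $\xi_1,\dots,\xi_m$ on $G$. They annihilate the invariant functions $X_\alpha$ and $p_k$, and $du^-\wedge d\hu$ takes a non-zero constant value on them. So $\eta$ is the contraction of $\omega$ with $\xi_1\wedge\dots\wedge\xi_m$. This contraction is regular on $G$. It is non-zero at $g$ exactly when the $\xi_i(g)$ are linearly independent, that is, when $\Ad(g^{-1})\fu^-\cap\widehat\fu=0$.

Take $u$ as in (B) and $g=\ov s_\alpha u^{-1}\in E_\alpha$. Then
\[
\Ad(g^{-1})\fu^-\cap\fu=\Ad(u)\bigl(\Ad(\ov s_\alpha^{-1})\fu^-\cap\fu\bigr)=\Ad(u)\fg_\alpha .
\]
This line is not contained in $\widehat\fu$. Since $\widehat\fu\subseteq\fu$, we conclude that $\eta_g\ne0$.
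\end{proof}

\subsection{An equality criterion}

Let $F=\Pi\prod_{k\in I_f}x_k\in\CC[G_0]$. Applying \eqref{eq:values} to $g_l=y\ov w$, we find
\begin{equation}\label{eq:F}
F(u^-hy\hu)=\Pi(hy\ov w).
\end{equation}

\begin{theo}\label{thm:criterion}
Assume \textup{(A)} and \textup{(B)}. If $F$ extends to a regular function on $G$, then $\Br=\uclu(\wt t\,)$ as graded algebras.
\end{theo}

\begin{proof}
By \eqref{eq:rec}, the matrix $(\partial x_k/\partial p_j)$ is triangular, with determinant $\prod_{k\in I}x_{k^-}=\prod_{k\in I_{uf}}x_k$. Since $\wt x_k/x_k$ is a Laurent monomial in $X$, the regular form $\Omega=dX\wedge d\wt x_1\wedge\dots\wedge d\wt x_l$ satisfies
\[
\Omega=\prod_{k\in I}\frac{\wt x_k}{x_k}\cdot\prod_{k\in I_{uf}}x_k\cdot dX\wedge dp .
\]
In other words,
\begin{equation}\label{eq:key}
F\cdot\Omega=\wt x_1\cdots\wt x_l\cdot\eta .
\end{equation}

Fix $\alpha\in\Delta$. The divisor $E_\alpha$ is irreducible, and $\val_\alpha(\wt x_k)=0$ for $k\in I$. By Lemma \ref{lem:eta}, the right-hand side of \eqref{eq:key} is therefore non-zero at a general point $g\in E_\alpha$. As $F$ is regular, $\Omega_g\neq0$. This means that the map $\wt x:G\to\CC^{I\sqcup\Delta}$ is a submersion at $g$, so its image contains a neighbourhood of $\wt x(g)$. Now $E_\alpha$ is the preimage of the coordinate hyperplane indexed by $\alpha$, so $\wt x(E_\alpha)$ is dense in this hyperplane. We have proved the case $k=0$ of the following statement.
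\begin{enumerate}
\item[$(*)$] The variables of $\wt t_k$ other than $X_\alpha$ restrict to algebraically independent rational functions on $E_\alpha$.
\end{enumerate}

Let $k\in I_{uf}$. At most one of the two exchange monomials at $k$ contains $X_\alpha$. So, on $E_\alpha$, the product $\wt x_k\wt x_k'$ is a non-zero polynomial in the $\wt x_j$ with $j\ne k,\alpha$. Replacing $\wt x_k$ by $\wt x_k'$ thus does not change the field generated by the restrictions, and $(*)$ holds for $k$ too.

By $(*)$, a non-zero Laurent polynomial in the variables of $\wt t_k$ which does not involve $X_\alpha$ has order zero along $E_\alpha$. Hence, for any non-zero Laurent polynomial $f$ in the variables of $\wt t_k$, the order $\val_\alpha(f)$ is the least exponent of $X_\alpha$ in $f$. This holds for every $\alpha$, so
\[
\Li(\wt t_k)=\{f\in\Li(\wt t_k)[X^{-1}]\ :\ \val_\alpha(f)\ge0\text{ for all }\alpha\in\Delta\}.
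\]
Intersect over $k\in I_{uf}\cup\{0\}$. The left-hand side gives $\uclu(\wt t\,)$, by Theorem \ref{thm:bound}. The right-hand side gives $\Br$, by Lemma \ref{lem:local} and \eqref{eq:Br}. The gradings agree, since the degree configuration \eqref{eq:degrees} consists of the weights of the variables of $\wt t$ under $T\times\hT$.
\end{proof}

To prove Theorem \ref{thm:main}, it remains to check the three hypotheses of Theorem \ref{thm:criterion}. From now on, $w_0$ denotes the longest element of a Weyl group.

\subsection{The Levi case}\label{sec:levi}

Let $G$ be simple and let $\hG$ be a Levi subgroup. Choose $T$ and $B$ so that $\hG$ is the standard Levi subgroup of a subset $J\subseteq\Delta$. Put $w=w_{0,J}w_0$, where $w_{0,J}$ is the longest element of the Weyl group of $\hG$.

\begin{proof}[Proof of Theorem \ref{thm:main}, case 1]
If $J=\Delta$, then $w=e$, and \eqref{eq:Br} gives $\Br=\CC[X]=\uclu(\wt t\,)$. Suppose that $J\ne\Delta$.

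The positive roots which $w^{-1}$ keeps positive are exactly the roots of $\hU$. The others are the roots of $Y$. This proves (A), because $U$ is the product of its root subgroups in any order. It also shows that $\ov w^{-1}\hU\ov w\subseteq U$. Since $\Pi$ is invariant under $U^-\times U$, formula \eqref{eq:F} becomes
\[
F(g)=\Pi(g\ov w),
\]
and this function is regular on $G$.

For $\alpha\in\Delta$, the span of $\Ad(U)\fg_\alpha$ is a non-zero $U$-submodule of $\fg$, so it contains a non-zero $U$-fixed vector. As $\fg$ is simple, this is a highest root vector. The highest root involves every simple root, so this vector is not in $\widehat\fu$. Hence (B) holds, and Theorem \ref{thm:criterion} applies.
\end{proof}

\subsection{The tensor product case}\label{sec:tensor}

Let $G=H\times H$ and let $\hG$ be the diagonal. We mark objects attached to $H$ with a subscript, and take $T=T_H\times T_H$ and $B=B_H\times B_H$. Put $w=(w_0,e)$, so that $Y=U_H\times\{e\}$ and $\ov w=(n,e)$, where $n\in H$ represents $w_0$.

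\begin{proof}[Proof of Theorem \ref{thm:main}, case 2]
Condition (A) holds because $(y,u)\mapsto(yu,u)$ is an automorphism of the variety $U_H\times U_H$. Condition (B) holds with $u=e$, because each $\fg_\alpha$ lies in one of the two factors and $\widehat\fu$ is diagonal.

Write a point of $G_0$ as $(g_1,g_2)=(u_1^-h_1yu,\ u_2^-h_2u)$, with $u_i^-\in U_H^-$, $h_i\in T_H$ and $y,u\in U_H$. Then
\[
g_1g_2^{-1}n=u_1^-\cdot h_1yn\cdot(n^{-1}h_2^{-1}n)\cdot(n^{-1}u_2^-n)^{-1}.
\]
The last factor lies in $U_H$. Also $\Pi_H(n^{-1}h_2^{-1}n)=\Pi_H(h_2)$, since $w_0\rho_H=-\rho_H$. By \eqref{eq:F},
\[
F(g_1,g_2)=\Pi_H(h_1yn)\,\Pi_H(h_2)=\Pi_H(g_1g_2^{-1}n).
\]
This function is regular on $G$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{example}
Let $H=\SL_2$, and let $(a_i,b_i)$ be the first row of $g_i$. The principal minors are $a_1$ and $a_2$, and $x_1=p_1=b_1/a_1-b_2/a_2$. Thus
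\[
F=\wt x_1=a_2b_1-a_1b_2,\qquad
\Omega=\eta=da_1\wedge da_2\wedge(a_2\,db_1-a_1\,db_2).
\]
The form $\Omega$ vanishes only where $a_1=a_2=0$. There is no mutable vertex, and the theorem gives $\Br=\CC[a_1,\,a_2,\,a_2b_1-a_1b_2]$, which is the Clebsch--Gordan rule.
\end{example}

\end{document}
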